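\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title{Adiabatic transport on graphs of bounded degree:\\
sharp exponents and universality at constant gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast and how far adiabatic transport can act in a system of $N$ spins with bounded few-body interactions on an arbitrary graph of bounded degree, when the spectral gap is independent of $N$. Its speed is at most of order $N^{1/2}$ and its range, up to logarithms, at most of order $N^{1/3}$. Both exponents are optimal, already for a uniform magnetic field which is ramped linearly and for a unique ground state. Thus the gap does not imply an adiabatic theorem uniform in the volume, not even for spatial averages. With a degenerate ground space, one such ramp executes any quantum circuit exactly, at constant gap and with polynomial overhead. With a unique ground state, it connects a product state to the toric code, using a bounded number of ancillas per site. Lindblad evolutions and Markov processes are also treated.
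\end{abstract}

\section{Introduction}

We study the slowly driven evolution
\begin{equation}\label{adeq}
\varepsilon\dot x(s)=L(s)x(s),\qquad(0\le s\le1),
\end{equation}
of a system of $N$ spins, mainly for the generator $L(s)=-\im(H(s)-E(s))$, where $E(s)$ is the ground state energy of $H(s)$. Avron, Fraas, Graf and Grech \cite{AFGG} showed, for Hamiltonian, Lindblad and Markov generators alike, that in the presence of a gap the motion in $\ker L(s)$ is parallel transport up to an error $C\varepsilon$. Their constant depends on the family, and hence on $N$. For an extended system one would like to know what remains of this picture uniformly in $N$.

On a Euclidean lattice the answer is known for Hamiltonians. Along a gapped path, parallel transport is implemented by a quasi-local evolution lasting a time $O(1)$ \cite{HW,BMNS}. For smooth switching, local observables obey an adiabatic theorem with a constant independent of $N$ \cite{BDF}. They can also be computed efficiently on a classical computer \cite{Os}. These facts underlie the definition of a phase of matter by gapped paths. Their proofs restrict the volume growth of the lattice, and they do not apply to trees, expanders, or the interaction graphs of good quantum codes. The obstacle is discussed in \cite{LGAB}, and it has been bypassed for small perturbations of codes \cite{DKLOR,YL}. This leaves the question of what a gap implies by itself.

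We answer it for graphs of bounded degree. All bounds on the interactions, on their derivatives and on the gap are understood to be independent of $N$.

The {\it speed} of parallel transport is at most $O(N^{1/2})$, by a standard sum rule. One may expect this speed to be shared among the $N$ spins. We show that almost all of it can be given to a single spin: while a uniform field turns by a right angle, the ground state remains a product state and the spin at the root of a tree makes $N^{1/2-\delta}$ turns. The run time needed for an observable of two spins is then at least of that order.

The {\it range} of parallel transport is the distance over which it carries information. We show that it never exceeds $O(N^{1/3}\log^{7/3}N)$, and that it can be as large as $N^{1/3-\delta}$. In the example, one term of the Hamiltonian decides the final state of a positive fraction of all spins, located at that distance. No locally defined evolution can keep up in a shorter time.

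Finally, parallel transport can be as complicated as any quantum computation. A circuit with $m$ gates is, exactly, the parallel transport along one straight line $(1-s)H_0+sH_1$ of Hamiltonians on $O(m^{3+\delta})$ qubits with a constant gap.

The examples share one mechanism. Let each vertex of a tree respond to the average of its $M$ children with gain $q$. A uniform change of the leaves is multiplied by $q$ at each level, whereas independent fluctuations are multiplied by $q/\sqrt M$. The gap is sensitive only to the latter. We realize this by a frustration-free interaction which computes $z\mapsto z^q$ on the Bloch sphere, and use the roots of many such trees to switch the gates of a circuit in turn.

That order and a gap can coexist on trees and expanders has been observed for quantum magnets \cite{Ha07,LPS} and proved for Glauber dynamics \cite{BKMP}. Adiabatic computation is known to be universal with an inverse polynomial gap \cite{Ah}. It is also universal with a constant gap above a degenerate ground space, if the path has a growing number of segments \cite{ZR,BF}. The adiabatic transistor of \cite{BFC} uses a degenerate ground space and a single ramp, as we do, but its gap closes with the size. Curved paths are straightened by means of a clock register in \cite{Leng,Zh}, without bounded degree and bounded strength. To our knowledge neither the two sharp exponents for local observables nor universality of a single gapped segment were known.

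One question is not settled here. Our universal computer has a degenerate ground space. With a unique ground state we obtain all classical circuits and the toric code, but not general quantum circuits. Whether these are possible at constant gap was asked by Hastings \cite{Ha09}; see also \cite{Mi,GS}.

Sect.~\ref{sec:res} states the upper bounds and the two constructions. Sect.~\ref{sec:appl} draws the consequences and contains the short proofs. The longer ones are in Sect.~\ref{sec:proofs}.

\section{General results}\label{sec:res}

We first fix the class of systems. We then bound parallel transport within that class, and construct the paths which show the bounds to be sharp.

\subsection{Preliminaries}

{\it Paths.\/} The system consists of $N\ge2$ qubits.

\begin{definition}\label{def:path}
A $k$-sparse path is a family $H(s)=\sum_\alpha h_\alpha(s)$, $(0\le s\le1)$, with self-adjoint $C^1$ terms satisfying $\|h_\alpha\|,\|\dot h_\alpha\|\le1$. The term $h_\alpha$ acts on a fixed non-empty set $Z_\alpha$ of at most $k$ qubits, and each qubit belongs to $Z_\alpha$ for at most $k$ indices $\alpha$. The path is straight if its terms are affine in $s$. It has gap $\Delta$ if, for every $s$, the lowest eigenvalue $E(s)$ is at distance at least $\Delta$ from the rest of the spectrum.
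\end{definition}

Two qubits are adjacent if they lie in a common $Z_\alpha$, and $\dist$ is the resulting graph distance. Constants $c,C>0$ never depend on $N$, $s$ or $\varepsilon$.

\medskip\noindent
{\it Parallel transport.\/} The ground state projection $P(s)$ of a gapped path is $C^1$. Parallel transport \cite{Ka,AFGG} is the unitary solution of
\[
\dot T=[\dot P,P]T,\qquad T(0)=1.
\]
A section $\psi(s)\in\ran P(s)$ equals $T(s)\psi(0)$ if and only if $P\dot\psi=0$. Differentiating $(H-E)P=0$ gives
\begin{equation}\label{Pdot}
\dot PP=-(H-E)^{-1}(1-P)\dot HP.
\end{equation}

\noindent
{\it Locality.\/} We use the Lieb--Robinson bound \cite{LR,Po} in the following form. Let $\mathbb E_\alpha$ be the normalized partial trace over $Z_\alpha$, followed by tensoring with the identity.

\begin{lem}\label{lem:LR}
Let the sets $Z_\alpha$ be as in Definition~\ref{def:path}. Let $\mathcal L_\alpha(t)$ be Lindbladians in the Heisenberg picture acting on $Z_\alpha$, piecewise continuous in $t$, and of norm at most $J$ as maps on all observables. Let $\dot B=\sum_\alpha\mathcal L_\alpha B$, where $B(0)=A$ is supported in $X$, and set $\eta_r=2\|A\|(2Jk^2t)^r/r!$. Then
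\[
\|B(t)-\mathbb E_\alpha B(t)\|\le\eta_r,\qquad(\dist(Z_\alpha,X)\ge r).
\]
If the $\mathcal L_\alpha$ with $\dist(Z_\alpha,X)\ge r$ are replaced by others obeying the same hypotheses, then $B(t)$ changes by at most $2JkNt\,\eta_r$.
\end{lem}

\subsection{Speed and range of parallel transport}

\begin{thm}[Upper bounds]\label{thm:upper}
There is $C=C(k,\Delta)$ such that every $k$-sparse path with gap $\Delta$ has the following properties.
\begin{enumerate}
\item $\|\dot P(s)\|\le CN^{1/2}$.
\item Let $r=CN^{1/3}(\log N)^{7/3}$. For every $s$ and every observable $A$ supported in $X$ there is an observable $A_r$, supported within distance $r$ of $X$, with $\|A_r\|=\|A\|$ and
\[
\bigl\|P(0)\bigl(T(s)^*AT(s)-A_r\bigr)P(0)\bigr\|\le\|A\|/N.
\]
For given $N,k,\Delta$, the observable $A_r$ depends on the path only through the terms supported within distance $r$ of $X$.
\end{enumerate}
\end{thm}

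The exponent $1/3$ arises as follows. Divide the graph into $m$ shells around $X$. On the ground space, a shell with $n$ terms acts with strength $\sqrt n$ rather than $n$, so that crossing it takes an interval of $s$ of length $n^{-1/2}$. With $n\approx N/m$, all shells can be crossed only if $m^{3/2}\lesssim N^{1/2}$.

\subsection{An amplifier with a gap}

For $z$ on the Riemann sphere let
\[
\varphi(z)=\frac{\ket0+z\ket1}{\sqrt{1+|z|^2}},\qquad\varphi(\infty)=\ket1,
\]
and let $Q_v(z)=1-\ket{\varphi(z)}\bra{\varphi(z)}$ act on the qubit $v$. Fix an integer $q\ge2$ and set
\begin{equation}\label{Mnu}
M=16q^2+1,\qquad\nu=\frac{\log M}{\log q}.
\end{equation}
Note that $\nu\to2$ as $q\to\infty$.

Consider a qubit $v$ with $M$ children $u$. The {\it charge} of a basis vector $\ket x$ of these qubits is $\kappa(x)=qx_v+\sum_ux_u$. Let $h_v$ be the orthogonal projection whose kernel consists of the vectors whose coefficients depend on the charge only. It annihilates
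\[
\varphi(z^q)\otimes\varphi(z)^{\otimes M}\propto\sum_xz^{\kappa(x)}\ket x
\]
for every $z$. The next lemma says that, up to the energy of $h_v$, an error at the parent requires twice as many errors among the children.

\begin{lem}\label{lem:power}
For every $z$ on the Riemann sphere,
\begin{equation}\label{power}
Q_v(z^q)\le\frac12\sum_uQ_u(z)+Mh_v.
\end{equation}
\end{lem}

The only dependence on $s$ in our Hamiltonians will be through the field
\begin{equation}\label{field}
b(s)=-\tfrac12\bigl((1-s)\sigma_z+s\sigma_x\bigr).
\end{equation}
Its gap is at least $1/\sqrt2$, and its ground state is $\varphi(y(s))$, where
\[
y=\tan(\theta/2),\qquad\tan\theta=\frac{s}{1-s}.
\]
Thus $\theta$ increases from $0$ to $\pi/2$ with $\dot\theta\ge1$, and $y$ increases from $0$ to $1$.

Take the complete $M$-ary tree of depth $d\ge1$, and attach a further qubit $\ell'$ to each leaf $\ell$. Let $\gamma$ be a M\"obius map and $\Gamma\in SL_2(\mathbb C)$ a matrix with $\Gamma\varphi(y)\propto\varphi(\gamma(y))$. On the pair $(\ell',\ell)$ let $h_\ell$ be the orthogonal projection whose kernel is the image of the symmetric tensors under $1\otimes\Gamma$. The {\it amplifier} with map $\gamma$ and gain $K=q^d$ is
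\begin{equation}\label{amp}
H(s)=\sum_{v\text{ not a leaf}}h_v+\sum_{\ell\text{ a leaf}}\bigl(h_\ell+b_{\ell'}(s)\bigr).
\end{equation}
It is a straight $(M+1)$-sparse path on at most $3K^\nu$ qubits. Set $z_{\ell'}(s)=y(s)$, and $z_v(s)=\gamma(y(s))^{q^a}$ for a vertex $v$ at height $a\ge0$ above the leaves.

\begin{thm}[Amplifier]\label{thm:amp}
The unique ground state of (\ref{amp}) is the product state $\bigotimes_v\varphi(z_v(s))$, taken over all qubits. In particular the root is in the state $\varphi(\gamma(y(s))^K)$. Moreover
\begin{equation}\label{ampgap}
H(s)-E(s)\ge\frac cM\sum_vQ_v(z_v(s)),
\end{equation}
where $c>0$ is independent of $q,d$ and uniform for $\gamma$ in compact sets.
\end{thm}

\begin{exa}\label{exa:spin}
For $\gamma(y)=(1+\im y)/(1-\im y)=\e^{\im\theta}$ the root is in the state $\varphi(\e^{\im K\theta(s)})$. It goes around the equator $K/4\ge cN^{1/\nu}$ times. Hence the exponent $1/2$ of Theorem~\ref{thm:upper} cannot be lowered even for the motion of one spin.
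\end{exa}

\begin{rem}
If siblings are merged into one site, (\ref{amp}) becomes a nearest neighbor Hamiltonian on a tree, with bounded degree and bounded local dimension.
\end{rem}

\subsection{Circuits as parallel transport}

We describe a circuit together with local conditions which identify its intermediate states. These conditions are optional, and serve to reduce the degeneracy.

\begin{definition}\label{def:prog}
A $k$-program on a set of data qubits consists of the following.
\begin{enumerate}
\item Gates $g$, each with a unitary $U_g$ on at most $k$ qubits, arranged in layers $j=1,\dots,n$ of sizes $w_j\ge1$. Each qubit is used by at least one and at most $k$ gates.
\item Arrows, each from a gate in some layer $j$ to a gate in layer $j+1$. Each gate meets at most $k$ arrows. Gates not joined by a directed path commute.

A cut is a set $D$ of gates which contains the predecessors of its elements. We write $U_D$ for the product of its gates, in any order compatible with the arrows, and $U$ for the product of all gates.
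\item Checks $\chi_a$, which are orthogonal projections on at most $k$ qubits. A check is declared active or inactive at a cut $D$ according to $D\cap S_a$, where $S_a$ is a set of at most $k$ gates. Each qubit and each gate is involved in at most $k$ checks.
\end{enumerate}
We require that there be a subspace $\mathcal K\ne\{0\}$ such that, at every cut $D$, the active checks commute and have common kernel $U_D\mathcal K$.
\end{definition}

\begin{exa}\label{exa:quantum}
Take a circuit of $m$ two-qubit gates which uses each of its qubits. Let each gate also swap its two outputs to fresh qubits, so that every wire has its own qubit. Put one gate in each layer and join consecutive gates by arrows. On each wire use the check $\ket1\bra1$, active when the wire has not yet been written or has already been read. Then $\mathcal K$ consists of arbitrary states of the input wires, with $\ket0$ on the others.
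\end{exa}

\begin{exa}\label{exa:classical}
Take a Boolean circuit with fan-in and fan-out at most two, and a fixed input. Give each gate $g$ a qubit $x_g$, and let $U_g$ add the value of the gate to $x_g$ modulo two. Choose layers and arrows so that each gate comes after those which feed it. The checks impose the input, impose $x_g=0$ if $g\notin D$, and impose that $x_g$ is the correct function of its arguments if $g\in D$. Here $\dim\mathcal K=1$.
\end{exa}

\begin{thm}[Realization]\label{thm:real}
For all $k$ and $\delta>0$ there are $k',\Delta,C>0$ with the following property. For every $k$-program there is a straight $k'$-sparse path with gap $\Delta$, on the data qubits and ancillas, of total size
\begin{equation}\label{size}
N\le C\Bigl(\sum_jw_j^{1/(3+\delta)}\Bigr)^{3+\delta},
\end{equation}
such that $\ran P(0)=\mathcal K\otimes\Omega_0$ and
\begin{equation}\label{holonomy}
T(1)(\xi\otimes\Omega_0)=U\xi\otimes\Omega_1,\qquad(\xi\in\mathcal K).
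\end{equation}
Here $\Omega_0=\ket{0\cdots0}$ and $\Omega_1$ is a product state. The path depends on $s$ only through the field (\ref{field}), applied to some of the ancillas.
\end{thm}

\begin{rem}
The degeneracy of the ground state energy and Eq.~(\ref{holonomy}) are exact. The constants $k'$ and $\Delta^{-1}$ of our construction grow as $\delta\to0$. No stability under extensive perturbations is claimed.
\end{rem}

\section{Applications}\label{sec:appl}

Throughout this section $\delta>0$ is arbitrary and $q$ is so large that $\nu\le2+\delta$. A {\it uniformly gapped line} is a straight $k$-sparse path with gap $\Delta$, where $k$ and $\Delta$ depend on $\delta$ only.

\subsection{Unitary evolutions}

\begin{cor}[Run time]\label{cor:time}
For arbitrarily large $N$ there are a uniformly gapped line, whose ground state is unique and a product state for all $s$, and an observable $A$ of two qubits with $\|A\|=1$, such that the following holds. In the ground state at $s=1$ one has $\langle A\rangle=1$. The solution of $\im\varepsilon\dot\psi=H(s)\psi$ which starts in the ground state satisfies
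\[
|\langle\psi(1),A\psi(1)\rangle|\le C\varepsilon^{-1}N^{-1/(2+\delta)},\qquad(\varepsilon>0).
\]
\end{cor}

\pf{Proof} Let $H_1(s)$ be the amplifier of Example~\ref{exa:spin} with $K\ge4$. Define $\lambda$ by $\theta(\lambda)=\pi/2-\pi/K$, so that $\lambda\ge1/2$ and $1-\lambda\le\pi/K$. Add an uncoupled second copy with Hamiltonian $\lambda H_1(\lambda s)$. In the ground state at $s=1$ the two roots point in opposite directions. Let $\sigma$ be the spin component along the first direction and $A=(\sigma^{(1)}-\sigma^{(2)})/2$.

If $\psi_1(s)$ is the evolution of the first copy, that of the second is $\psi_1(\lambda s)$. Only one term, a projection $h$, acts on the root, and $\|[h,\sigma]\|\le1$. Hence the expectation of $\sigma$ in $\psi_1(s)$ changes at rate at most $\varepsilon^{-1}$, and $|\langle\psi(1),A\psi(1)\rangle|\le(1-\lambda)/2\varepsilon$. Finally $N\le6K^\nu$. \eop

\begin{rem}
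Following the root at all intermediate times, within a small fixed error, takes a time $cK$ under any schedule, because its Bloch vector has bounded velocity. In the other direction, Theorem~\ref{thm:upper} bounds the length of a path of unique ground states by $CN^{1/2}$. The method of \cite{BKS}, which uses measurements, then prepares the entire final state with evolution time $O(N^{1/2}\log N)$.
\end{rem}

\subsection{Local Lindblad evolutions}

The next example shows that the exponent $1/3$ in Theorem~\ref{thm:upper} cannot be lowered.

\begin{cor}[Range]\label{cor:range}
For arbitrarily large $N$ there are two uniformly gapped lines $H^0,H^1$ with unique ground states and the following properties.
\begin{enumerate}
\item They differ only in a static term on one qubit $x_0$. Their ground states at $s=0$ are product states which differ only at $x_0$.
\item There is a set $Y$ of at least $cN$ qubits, at distance at least $cN^{1/(3+\delta)}$ from $x_0$, each of which is in the state $\ket i$ in the ground state of $H^i(1)$.
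\end{enumerate}
\end{cor}

\pf{Proof} Use Example~\ref{exa:classical} to copy the input $x_0=i$ along a chain of $m$ qubits, and from there down a binary tree. Choose the number of leaves between $m^{3+\delta}$ and $2m^{3+\delta}$, and let $Y$ be the set of leaves. The arrows follow the chain and the tree. Sibling gates share only their control qubit, so they commute. By (\ref{size}), $N\le Cm^{3+\delta}\le C|Y|$. In the construction of Theorem~\ref{thm:real} every ancilla belongs to a gate, and here each term involves at most three consecutive layers. Hence $\dist(x_0,Y)\ge m/2$. \eop

Call {\it local protocol} a pair of evolutions generated by Lindbladians $\sum_\alpha\mathcal L^i_\alpha(t)$, $(i=0,1)$, with the following properties for some fixed $R$ and $J$. The term $\mathcal L^i_\alpha$ acts within distance $R$ of $Z_\alpha$, has norm at most $J$, and depends on $i$ only if $\dist(Z_\alpha,x_0)\le R$. This includes the Schr\"odinger evolution with any schedule, and so the smooth switching required in \cite{BDF}. It also includes local counterdiabatic terms, local dephasing and local cooling.

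Start from the ground state of $H^i(0)$, and apply Lemma~\ref{lem:LR} with the enlarged supports to $\sigma_z$ at a site of $Y$. Its second statement bounds the effect of changing the generator near $x_0$, and its first that of changing the initial state at $x_0$. For times $t\le c'N^{1/(3+\delta)}$ both are $o(1)$. The two target values are $\pm1$. Therefore {\it every local protocol of that duration misses the magnetization per site of $Y$ by at least $1-o(1)$ on one of the two lines.}

\subsection{Computation at constant gap}

\begin{cor}[Universality]\label{cor:bqp}
Let $U$ be a circuit of $m$ two-qubit gates on $n$ qubits, all of which are used. There is a uniformly gapped line on $N=O(m^{3+\delta})$ qubits, with a ground space of dimension $2^n$, whose parallel transport takes any state $\xi$ of $n$ input qubits to the state $U\xi$ of $n$ output qubits. The other qubits begin and end in fixed product states. The evolution (\ref{adeq}) implements this map with an error at most $C\varepsilon N^2$.
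\end{cor}

\pf{Proof} Apply Theorem~\ref{thm:real} to Example~\ref{exa:quantum}. For a unit vector $x(0)\in\ran P(0)$, the expansion of \cite[Thm.~6]{AFGG} at lowest order gives
\[
\|x(1)-T(1)x(0)\|\le\varepsilon\sup_s\bigl(2\|b_1(s)\|+\|\dot b_1(s)\|\bigr),\qquad b_1=L^{-1}\dot PTx(0),
\]
with $L^{-1}$ the inverse on $\ran(1-P)$. Since $\|\dot H\|\le CN$ and $\ddot H=0$, the resolvent formulas for $P$ and $L^{-1}$ bound the supremum by $CN^2$. \eop

The terms of the Hamiltonian are explicit. Predicting one spin at the end of a single ramp with constant gap is therefore hard for quantum polynomial time.

\subsection{Gapped phases}

The toric code \cite{Ki} of a connected plane graph has a qubit on each edge. Its Hamiltonian is the sum of the commuting projections $\frac12(1-\prod\sigma_x)$ on the stars of the vertices and $\frac12(1-\prod\sigma_z)$ on the boundaries of the bounded faces. Its unique ground state is the uniform superposition of the configurations which are even around every bounded face. It is the standard example of topological order.

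\begin{cor}[Toric code]\label{cor:toric}
For every $n$ there is a uniformly gapped line on $O(4^n)$ qubits with a unique ground state, which at $s=0$ is a product state, and at $s=1$ is the toric code state of the $2^n\times2^n$ grid times a product state.
\end{cor}

Thus topological order is not an invariant of gapped paths on graphs of bounded degree, even when only a bounded number of ancillas per site is allowed.

\subsection{Driven Markov processes}

The amplifier has a classical counterpart. Put a bit on each vertex of the $M$-ary tree of depth $d$, with $K=q^d\ge4$. At rate one, each inner vertex and its children are resampled uniformly among the configurations of the same charge. Each leaf jumps $0\to1$ at rate $s$ and $1\to0$ at rate $1-s$. Let $L(s)$ be the generator.

\begin{cor}\label{cor:markov}
For $0<s<1$ the process is reversible with respect to a product measure $\pi(s)$, and its spectral gap is at least $1/2M$. If $\varepsilon^{-1}\le K/5$, where $K\ge cN^{1/(2+\delta)}$, then for every probability distribution evolving by (\ref{adeq}) the occupation of the root differs from its stationary value by at least $1/4$ at some $s$.
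\end{cor}

\pf{Proof} Let $z=\sqrt{s/(1-s)}$ and $\sqrt\pi=\bigotimes_v\varphi(z^{q^a})$, with $a$ the height of $v$. The resampling at $v$ has generator $-h_v$ and does not change the value of $\pi$. Conjugation by $\sqrt\pi$ therefore turns $-L$ into $\sum_vh_v+\sum_\ell Q_\ell(z)$, and the gap follows from (\ref{treesum}) below. The stationary occupation of the root is $s^K/(s^K+(1-s)^K)$. It increases by more than $0.96$ between $s=1/2-1/K$ and $s=1/2+1/K$. The actual occupation changes there by at most $2/\varepsilon K\le0.4$. \eop

\section{Proofs and supplementary results}\label{sec:proofs}

We begin with the upper bounds.

\pf{Proof of Lemma~\ref{lem:LR}} Set $B_\alpha=(1-\mathbb E_\alpha)B$. The $\mathcal L_\beta$ with $Z_\beta\cap Z_\alpha=\emptyset$ commute with $\mathbb E_\alpha$, and their sum generates contractions. There are at most $k^2$ other terms, and $\mathcal L_\beta B=\mathcal L_\beta B_\beta$. Duhamel's formula gives
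\[
\|B_\alpha(t)\|\le\|B_\alpha(0)\|+2J\sum_{\beta:\,Z_\beta\cap Z_\alpha\ne\emptyset}\int_0^t\|B_\beta(t')\|\,dt'.
\]
If $\dist(Z_\alpha,X)\ge r\ge1$, then $B_\alpha(0)=0$ and each $Z_\beta$ in the sum is at distance at least $r-1$ from $X$. The first claim follows by induction from $\|B_\beta\|\le2\|A\|$. The second follows from Duhamel's formula again, since there are at most $kN$ terms. \eop

We next need exponential concentration on the ground space. For a unique ground state such bounds are known \cite{KAAV}. The following proof adapts the doubling argument for Poincar\'e inequalities \cite{AS} and allows any degeneracy.

\begin{lem}\label{lem:conc}
For a $k$-sparse path with gap $\Delta$, let $V$ be a sum of $n\ge1$ of the terms $\dot h_\alpha$, and let $W=\im[H,V]$. Then, with $c=c(k,\Delta)>0$,
\[
\|1_{\{|W|>\lambda\}}P\|^2\le6\,\e^{-c\lambda/\sqrt n},\qquad(\lambda>0).
\]
\end{lem}

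\pf{Proof} The operator $W$ is a sum of at most $k^2n$ terms of norm at most $2$ on at most $2k$ qubits, and each qubit meets at most $2k^3$ of them. A $p$-fold nested commutator of such terms with a term of $H$ acts on at most $(2p+1)k$ qubits. Counting the non-zero commutators gives $\|\ad_W^pH\|\le nC^pp!$ for $p\ge1$. Hence, for real $\mu$ with $|\mu|$ below a constant,
\[
\bigl\|\bigl(\cosh(\tfrac\mu2\ad_W)-1\bigr)H\bigr\|\le Cn\mu^2.
\]
Let $\psi\in\ran P$ be a unit vector and $\phi=\e^{\mu W/2}\psi$. Then $\e^{\mu W/2}(H-E)\e^{-\mu W/2}\phi=0$. Taking the real part of the inner product with $\phi$ yields $\langle\phi,(H-E)\phi\rangle\le Cn\mu^2\|\phi\|^2$, and so
\[
\|(1-P)\phi\|^2\le a\mu^2\|\phi\|^2,\qquad a=Cn/\Delta.
\]
Set $F(\mu)=\|P\e^{\mu W}P\|=\sup_\psi\|\phi\|^2$. Since $\|P\phi\|\le F(\mu/2)$, we obtain
\[
(1-a\mu^2)F(\mu)\le F(\mu/2)^2.
\]
From $PWP=0$ we have $F(\mu)=1+O(\mu^2)$, so that $F(2^{-p}\mu)^{2^p}\to1$ as $p\to\infty$. For $a\mu^2\le1/4$, iteration gives
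\[
\log F(\mu)\le-\sum_{p\ge0}2^p\log(1-4^{-p}a\mu^2)\le4a\mu^2\le1.
\]
Markov's inequality with $\mu=\pm c/\sqrt n$ concludes the proof. \eop

\pf{Proof of Theorem~\ref{thm:upper}} We have
\[
\Delta\|(1-P)\dot HP\|^2\le\|P\dot H(H-E)\dot HP\|=\tfrac12\|P[\dot H,[H,\dot H]]P\|\le CN.
\]
Since $\|\dot P\|=\|\dot PP\|$, part 1 follows from (\ref{Pdot}).

For part 2 we start from the Gaussian form of quasi-adiabatic continuation \cite{HW}. Let $\rho$ be the centered Gaussian density of variance $\beta$, and set
\[
f(t)=\int_{|t|}^\infty(t'-|t|)\rho(t')\,dt'\ge0.
\]
Then $f''=\rho-\delta_0$, whence
\[
\int f(t)\e^{\im\omega t}dt=\frac{1-\e^{-\beta\omega^2/2}}{\omega^2},\qquad\int f=\frac\beta2,\qquad\int_{|t|>t_0}f\le C\beta\e^{-t_0^2/4\beta}.
\]
With $W=\im[H,\dot H]$ we have $WP=\im(H-E)\dot HP$. Comparison with (\ref{Pdot}) gives
\begin{equation}\label{filter}
\Bigl\|\im\int f(t)\,\e^{\im tH}W\e^{-\im tH}P\,dt-\dot PP\Bigr\|\le CN\e^{-\beta\Delta^2/2}.
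\end{equation}

{\it Shells.\/} Let $l\ge2$ and $m\ge1$ be integers. For $0\le j<m$, shell $j$ consists of the terms with $4lj\le\dist(Z_\alpha,X)<4l(j+1)$. Shell $m$ consists of all other terms. Let $n_j$ be the number of terms in shell $j$, so that $\sum_jn_j\le kN$. Splitting $\dot H$ by shells gives $W=\sum_jW_j$. Here $W_j$ is supported in the set $Y_j$ of qubits whose distance from $X$ lies between $4lj-1$ and $4l(j+1)+1$, with no upper limit for $j=m$.

Let $\widetilde W_j$ be obtained from $W_j$ by the function $x\mapsto\max(-\lambda_j,\min(x,\lambda_j))$. It is also supported in $Y_j$. Let $H_j$ be the sum of the terms of $H$ at distance less than $l$ from $Y_j$, and define
\[
G_j(s)=\int_{|t|\le t_0}f(t)\,\e^{\im tH_j}\widetilde W_j\e^{-\im tH_j}\,dt.
\]
We choose, in this order and with large constants,
\[
\beta=C_1\log N,\quad t_0=C_2\log N,\quad\lambda_j=C_3\sqrt{n_j}\log N,\quad l=\lceil C_4\log N\rceil.
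\]
Three changes lead from the integral in (\ref{filter}) to $\sum_jG_jP$. First, the integral is restricted to $|t|\le t_0$. Second, $W_j$ is replaced by $\widetilde W_j$. Because $\e^{-\im tH}P=\e^{-\im tE}P$, this costs at most $\frac\beta2\|W_j\|\,\|1_{\{|W_j|>\lambda_j\}}P\|$, which is controlled by Lemma~\ref{lem:conc}. Third, $H$ is replaced by $H_j$, which is controlled by Lemma~\ref{lem:LR} with $r=l$. Each error can be made smaller than any given power of $N^{-1}$, and at most $kN$ shells are non-empty. We thus arrange that
\begin{equation}\label{Gbounds}
\Bigl\|\Bigl(\im\sum_jG_j-\dot P\Bigr)P\Bigr\|\le\frac1{4N},\qquad\|G_j\|\le a_j:=C\sqrt{n_j}\log^2N.
\end{equation}
The $G_j$ are self-adjoint and continuous in $s$. Each is supported within distance $l$ of $Y_j$. Hence $G_j$ and $G_{j'}$ have disjoint supports if $|j-j'|\ge2$, and the support of $G_j$ misses $X$ if $j\ge1$.

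{\it Crossing the shells.\/} Let $U_j(s,s')$ be the propagator generated by $\im(G_0+\dots+G_j)$. By (\ref{Gbounds}) and Duhamel's formula,
\begin{equation}\label{UT}
\|(U_m(s,0)-T(s))P(0)\|\le\frac1{4N}.
\end{equation}
Fix $s$, and set $B_j(s')=U_j(s,s')^*AU_j(s,s')$, $B_{-1}=A$ and $R_j=B_j-B_{j-1}$. For $j\ge1$ the operator $G_j$ commutes with $B_{j-2}$. Therefore
\[
\partial_{s'}R_j=\im[G_0+\dots+G_j,R_j]+\im[G_j,R_{j-1}],\qquad R_j(s)=0,
\]
and $\|R_j(s')\|\le2a_j\int_{s'}^s\|R_{j-1}\|$. Starting from $\|R_0\|\le2\|A\|$, and using the inequality of arithmetic and geometric means for the $n_j$, we find
\[
\|R_m(0)\|\le\frac{2\|A\|}{m!}\prod_{j=1}^m2a_j\le2\|A\|\Bigl(\frac{CN^{1/2}\log^2N}{m^{3/2}}\Bigr)^m.
\]
This is at most $\|A\|/2N$ for $m=\lceil C_5N^{1/3}\log^{4/3}N\rceil$. Together with (\ref{UT}) it proves the estimate for $A_r=B_{m-1}(0)$. That operator is built from the terms supported within distance $4lm+l+1$ of $X$. \eop

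We turn to the constructions. The encoding of polynomial equations in product solutions of local constraints is familiar from quantum satisfiability \cite{AGR}. What we need in addition is the uniform inequality (\ref{power}).

\pf{Proof of Lemma~\ref{lem:power}} By continuity we may assume $0<\zeta:=|z|^2<\infty$. Let $\beta_i=\binom{M-1}{i}$, which vanishes outside $0\le i\le M-1$. We claim that
\begin{equation}\label{binom}
\beta_l\le\beta_i+\beta_{i-q},\qquad(i-q\le l\le i).
\end{equation}
The sequence $\beta_i$ is unimodal with mode $n_0=8q^2$. If $n_0\notin[i-q,i]$, the claim follows by monotonicity. Otherwise both endpoints are of the form $n_0\pm p$ with $0\le p\le q$, and
\[
\frac{\beta_{n_0\pm p}}{\beta_{n_0}}=\prod_{a=1}^p\Bigl(1-\frac p{n_0+a}\Bigr)\ge1-\frac{p^2}{n_0}\ge\frac12.
\]

A vector in $\ker h_v$ can be written as $\xi=\sum_xf(\kappa(x))z^{\kappa(x)}\ket x$. The projection $Q(z)$ corresponds to the unit covector $(z\bra0-\bra1)/\sqrt{1+\zeta}$. For the parent and for any child $u$ this gives
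\begin{align*}
\|Q_v(z^q)\xi\|^2&=\sum_n\binom Mn\frac{\zeta^{n+q}}{1+\zeta^q}\,|f(n+q)-f(n)|^2,\\
\|Q_u(z)\xi\|^2&=\sum_i(\beta_i+\beta_{i-q})\frac{\zeta^{i+1}}{1+\zeta}\,|f(i+1)-f(i)|^2.
\end{align*}
In the first line we use
\[
|f(n+q)-f(n)|^2\le q\sum_{i=n}^{n+q-1}|f(i+1)-f(i)|^2.
\]
Each $i$ occurs for at most $q$ values of $n$, and for these
\[
\binom Mn=\beta_n+\beta_{n-1}\le2(\beta_i+\beta_{i-q}),\qquad\frac{\zeta^{n+q}}{1+\zeta^q}\le\frac{2\zeta^{i+1}}{1+\zeta}.
\]
The first bound follows from (\ref{binom}), and the second from $\zeta^a\le1+\zeta^q$ for $0\le a\le q$. Thus $\|Q_v\xi\|^2\le4q^2\|Q_u\xi\|^2$. Averaging over $u$, with $S=\sum_uQ_u(z)$, gives $\|Q_v\xi\|\le\frac12\|S^{1/2}\xi\|$.

For arbitrary $\psi$ we apply this to $\xi=\psi-h_v\psi$ and use $S\le M$:
\[
\|Q_v\psi\|\le\tfrac12\|S^{1/2}\psi\|+\bigl(\tfrac12\sqrt M+1\bigr)\|h_v\psi\|.
\]
Squaring gives (\ref{power}), since $2(\frac12\sqrt M+1)^2\le M$ for $M\ge65$. \eop

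\pf{Proof of Theorem~\ref{thm:amp}} The product state minimizes every term of (\ref{amp}), so it is a ground state. Write $Q_v=Q_v(z_v)$ and sum (\ref{power}) over the inner vertices. Each vertex is a child at most once, and therefore
\begin{equation}\label{treesum}
\sum_{v\text{ in the tree}}Q_v\le2\sum_{\ell\text{ a leaf}}Q_\ell+2M\sum_{v\text{ not a leaf}}h_v.
\end{equation}
On the pair $(\ell',\ell)$, the kernel of $h_\ell+Q_{\ell'}(y)$ consists of the vectors $\varphi(y)\otimes\eta$ for which $\varphi(y)\otimes\Gamma^{-1}\eta$ is symmetric. It is thus spanned by $\varphi(y)\otimes\varphi(\gamma(y))$. The second eigenvalue of this $4\times4$ matrix is positive and continuous in $(y,\gamma)$. By compactness, $Q_\ell\le C(h_\ell+Q_{\ell'})$. Finally $Q_{\ell'}\le\sqrt2\,(b_{\ell'}-\min\operatorname{spec}b)$. These bounds give (\ref{ampgap}), and with it uniqueness. \eop

For Theorem~\ref{thm:real} we use the clock of Feynman and Kitaev \cite{KSV}, with local times \cite{MLM,BT} and biased transitions \cite{CLN}. Its gap is that of a Markov chain on cuts. Call a gate {\it free} at $D$ if all its predecessors and none of its successors belong to $D$. Given $0<p_g<1$, update each gate at rate one: if it is free, include it with probability $p_g$ and exclude it otherwise. This chain is reversible with respect to
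\begin{equation}\label{pi}
\pi(D)\propto\prod_{g\in D}p_g\prod_{g\notin D}(1-p_g).
\end{equation}

\begin{lem}\label{lem:clock}
Suppose there is a layer $j_*$ such that $1-p_g\le(2k)^{-2}$ in all earlier layers and $p_g\le(2k)^{-2}$ in all later layers. Then the chain has spectral gap at least $1/2$.
\end{lem}

\pf{Proof} The argument is a path coupling \cite{BD}. Give a gate of layer $j$ the weight $a_g=(2k)^{|j-j_*|}$, and let the distance between two cuts be the weight of their symmetric difference. This is a path metric for single additions and removals, because one can go from $D$ to $D'$ through $D\cap D'$.

Let $\mathcal E_g$ be the expectation over an update of $g$, and let $f$ be a real, non-constant function with $\sum_g(f-\mathcal E_gf)=\lambda f$. Normalize its Lipschitz constant to one. After a change of sign there are cuts $D$ and $D'=D\cup\{g\}$ with $f(D')-f(D)=a_g$. Then
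\[
\lambda a_g=\sum_{g'}\bigl(a_g-\mathcal E_{g'}f(D')+\mathcal E_{g'}f(D)\bigr).
\]
The term $g'=g$ equals $a_g$. If $g'\ne g$ is not joined to $g$ by an arrow, it can be updated identically in both cuts, and its term is non-negative.

A successor $g'$ of $g$ is absent from both cuts and is not free at $D$. Its term is at least $-p_{g'}a_{g'}$. If its layer is at most $j_*$, then $a_{g'}=a_g/2k$. Otherwise $a_{g'}=2ka_g$ and $p_{g'}\le(2k)^{-2}$. In both cases the term is at least $-a_g/2k$. A predecessor is present in both cuts and is not free at $D'$. Its term is at least $-(1-p_{g'})a_{g'}$, which is at least $-a_g/2k$ in the same way. As $g$ meets at most $k$ arrows, $\lambda\ge1/2$. \eop

\pf{Proof of Theorem~\ref{thm:real}} Choose $q$ with $\nu\le2+\delta$.

{\it Timing.\/} Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_n$, with midpoints $t_j$ and lengths $\tau_j$ proportional to $w_j^{1/(3+\delta)}$. Let $K_j$ be the least power of $q$ with $K_j\tau_j\ge2\log(2k)$. Each gate $g$ of layer $j$ receives a clock qubit $c_g$ and its own amplifier, with root $r_g$, gain $K_j$ and map
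\[
\gamma_j(y)=\e^{-t_j}\frac y{1-y}.
\]
These maps lie in a fixed compact set. The number of qubits is at most
\[
\sum_jw_j(k+1+3K_j^\nu)\le C\sum_jw_j\tau_j^{-2-\delta},
\]
which is (\ref{size}).

In the ground state of its amplifier, $r_g$ is in the state $\sqrt{1-p_g}\,\ket0+\sqrt{p_g}\,\ket1$, where
\[
\frac{p_g}{1-p_g}=\e^{2K_j(u-t_j)},\qquad u=\log\frac{y(s)}{1-y(s)}.
\]
Thus $p_g=0$ at $s=0$ and $p_g=1$ at $s=1$. For $0<s<1$ let $I_{j_*}$ be an interval nearest to $u$. Then $u-t_j\ge\tau_j/2$ for $j<j_*$, and $u-t_j\le-\tau_j/2$ for $j>j_*$. So the hypothesis of Lemma~\ref{lem:clock} holds.

{\it The Hamiltonian.\/} We identify a clock configuration with the set of gates with $c_g=1$. Let
\[
H(s)=H_{\rm amp}(s)+H_{\rm arrow}+H_{\rm check}+\sum_gh_g.
\]
Here $H_{\rm amp}$ is the sum of the amplifiers. $H_{\rm arrow}$ contains, for each arrow $g\to g'$, the projection onto $(c_g,c_{g'})=(0,1)$. $H_{\rm check}$ contains each $\chi_a$, tensored with the projection onto the configurations of the clocks in $S_a$ at which it is active. Finally
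\[
h_g=\tfrac12B_g^*B_g,\qquad B_g=F_g\bigl(\bra1_{r_g}\bra0_{c_g}U_g-\bra0_{r_g}\bra1_{c_g}\bigr),
\]
where $F_g$ projects the clocks of the predecessors of $g$ onto $1$ and those of its successors onto $0$. Since $B_gB_g^*=2F_g$, the term $h_g$ is a projection. The path is straight and $k'$-sparse with $k'=\max(M+1,3k+2)$.

{\it The clock and the data.\/} Evaluating $B_g$ on the above state of $r_g$ gives
\[
A_g=F_g\bigl(\sqrt{p_g}\,\bra0_{c_g}U_g-\sqrt{1-p_g}\,\bra1_{c_g}\bigr).
\]
On the clocks and the data consider
\[
H_{\rm eff}=H_{\rm arrow}+H_{\rm check}+\sum_gA_g^*A_g.
\]
The subspace in which the clock configuration is a cut is invariant under each term. On its orthogonal complement, $H_{\rm eff}\ge H_{\rm arrow}\ge1$. On the subspace itself we conjugate with $\sum_D\ket D\bra D\otimes U_D$.

By Definition~\ref{def:prog}, $H_{\rm check}$ then vanishes on data in $\mathcal K$, and it dominates the projection onto data in $\mathcal K^\perp$. Whenever $g\notin D$ and both $D$ and $D\cup\{g\}$ are cuts, $U_{D\cup\{g\}}=U_gU_D$. Hence $\sum_gA_g^*A_g$ becomes an operator on the clocks alone. Its quadratic form is the sum over such pairs $(D,g)$ of
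\[
\bigl|\sqrt{p_g}\,\psi(D)-\sqrt{1-p_g}\,\psi(D\cup\{g\})\bigr|^2=\pi(D)\,p_g\,\bigl|f(D)-f(D\cup\{g\})\bigr|^2,
\]
where $\psi=\sqrt\pi f$ and $0<s<1$. This is the Dirichlet form of the chain of Lemma~\ref{lem:clock}. We conclude that
\begin{equation}\label{kernel}
\ker H_{\rm eff}=\Bigl\{\sum_D\sqrt{\pi(D)}\,\ket D\otimes U_D\xi\;:\;\xi\in\mathcal K\Bigr\}
\end{equation}
and that $H_{\rm eff}\ge1/2$ on the orthogonal complement.

The pair $(\sqrt{1-p_g},\sqrt{p_g})$ is the normalization of $((1-y)^{K_j},(\e^{-t_j}y)^{K_j})$, and the normalizing sum in (\ref{pi}) never vanishes. So $\sqrt\pi$ is smooth on $[0,1]$, and both conclusions extend to the endpoints by continuity. At $s=0$ the measure $\pi$ is carried by the empty cut, and at $s=1$ by the full cut.

{\it The gap.\/} Let $\Phi(s)$ be the product ground state of the amplifiers, $E(s)$ its energy, and $\mathcal N=\sum_vQ_v(z_v(s))$ the sum over all their qubits. The operator $H-E$ is non-negative and vanishes on $\Phi\otimes\ker H_{\rm eff}$.

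Let $Q$ be the term of $\mathcal N$ at $r_g$. The operator $A_g$ does not act on $r_g$. Moreover $\|A_g\|\le1$, $\|B_g\|\le\sqrt2$ and $\|A_g(1-Q)\psi\|=\|B_g(1-Q)\psi\|$. Therefore
\[
\|A_g\psi\|^2\le\bigl(\|B_g\psi\|+\sqrt2\|Q\psi\|\bigr)^2+\|Q\psi\|^2\le\langle\psi,(4h_g+5Q)\psi\rangle.
\]
Different gates have different roots. Summing over $g$ and using (\ref{ampgap}) gives
\[
H_{\rm eff}+\mathcal N\le4\Bigl(H_{\rm arrow}+H_{\rm check}+\sum_gh_g\Bigr)+6\mathcal N\le CM(H-E).
\]
The two operators on the left act on different tensor factors. Their sum has kernel $\Phi\otimes\ker H_{\rm eff}$ and is at least $1/2$ on its complement. So this kernel is the ground space of $H$, and the gap is at least $1/(2CM)$.

{\it The transport.\/} By (\ref{kernel}), the map
\[
V(s)\xi=\Phi(s)\otimes\sum_D\sqrt{\pi(D)}\,\ket D\otimes U_D\xi
\]
is an isometry of $\mathcal K$ onto $\ran P(s)$. Both $\Phi$ and $\sqrt\pi$ are smooth, real unit vectors, and the $U_D$ do not depend on $s$. Hence $V^*\dot V=0$, that is $P\dot V=0$, and $T(s)V(0)=V(s)$. At $s=0$ all ancillas are in the state $\ket0$. At $s=1$ the qubits carrying the field are in the state $\varphi(1)$, and the other ancillas are in the state $\ket1$. This is (\ref{holonomy}). \eop

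\pf{Proof of Corollary~\ref{cor:toric}} We write the refinement of the toric code \cite{AV} as a program. Let $\mathcal G_j$ be the grid which divides the unit square into $4^j$ squares. Take one data qubit for each edge of each of $\mathcal G_0,\dots,\mathcal G_n$, and let $\mathcal K$ be spanned by $\ket{0\cdots0}$. A first gate prepares the toric code state of $\mathcal G_0$. For each $j<n$ two layers follow.

The {\it edge gate} of an edge of $\mathcal G_j$ replaces it by its two halves. It is any unitary with
\[
\ket x\ket{0,0}\mapsto\ket0\otimes2^{-1/2}\bigl(\ket{0,x}+\ket{1,1-x}\bigr).
\]
The {\it face gate} of a square of $\mathcal G_j$ creates the four edges of $\mathcal G_{j+1}$ in its interior. It is controlled by the eight half edges on the boundary. If their parity is even, it takes $\ket{0000}$ to the uniform superposition of the two configurations which make the four new squares even. Otherwise it acts trivially.

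Arrows go from the first gate to the edge gates of $\mathcal G_0$, from an edge gate to the face gates of the adjacent squares, and from a face gate to the edge gates of the twelve edges of $\mathcal G_{j+1}$ in its closed square, if $j+1<n$. Two gates which share a qubit are joined by a directed path, unless they are face gates sharing only controls. In that case they commute.

At a cut $D$ containing the first gate, the edges which have been created and not yet replaced form a plane graph $\mathcal G_D$. By induction on $D$, the state $U_D\ket{0\cdots0}$ is the toric code state of $\mathcal G_D$, with $\ket0$ on all other qubits. As the checks active at $D$ we take the terms of that toric code, and $\ket1\bra1$ on the other qubits. At the empty cut we take $\ket1\bra1$ on all qubits.

An edge is replaced only after its adjacent squares have been created, and these are created only after all sides of their parent squares have been halved. Hence a bounded face of $\mathcal G_D$ has at most eight edges, and the at most four edges at a vertex differ by at most two levels. Each qubit therefore occurs in a bounded number of checks. The activity of a check is decided by the gates which create and replace its edges and, for a star, by the face gates which would add a further edge at its vertex. So we have a $k$-program with an absolute constant $k$.

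The two layers of level $j$ have size $O(4^j)$. The sum in (\ref{size}) is geometric, and Theorem~\ref{thm:real} gives $N=O(4^n)$. \eop

\begin{thebibliography}{99}\small

\bibitem{AV} M. Aguado, G. Vidal, Entanglement renormalization and topological order, Phys. Rev. Lett. 100, 070404 (2008).

\bibitem{Ah} D. Aharonov, W. van Dam, J. Kempe, Z. Landau, S. Lloyd, O. Regev, Adiabatic quantum computation is equivalent to standard quantum computation, SIAM J. Comput. 37, 166 (2007).

\bibitem{AS} S. Aida, D. Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, Math. Res. Lett. 1, 75 (1994).

\bibitem{AGR} M. Aldi, S. Gharibian, D. Rudolph, An unholy trinity: TFNP, polynomial systems, and the quantum satisfiability problem, arXiv:2412.19623.

\bibitem{AFGG} J.E. Avron, M. Fraas, G.M. Graf, P. Grech, Adiabatic theorems for generators of contracting evolutions, Commun. Math. Phys. 314, 163 (2012); arXiv:1106.4661.

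\bibitem{BDF} S. Bachmann, W. De Roeck, M. Fraas, The adiabatic theorem and linear response theory for extended quantum systems, Commun. Math. Phys. 361, 997 (2018).

\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele, R. Sims, Automorphic equivalence within gapped phases of quantum lattice systems, Commun. Math. Phys. 309, 835 (2012).

\bibitem{BF} D. Bacon, S.T. Flammia, Adiabatic gate teleportation, Phys. Rev. Lett. 103, 120504 (2009).

\bibitem{BFC} D. Bacon, S.T. Flammia, G.M. Crosswhite, Adiabatic quantum transistors, Phys. Rev. X 3, 021015 (2013).

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel, Y. Peres, Glauber dynamics on trees and hyperbolic graphs, Probab. Theory Relat. Fields 131, 311 (2005).

\bibitem{BKS} S. Boixo, E. Knill, R.D. Somma, Fast quantum algorithms for traversing paths of eigenstates, arXiv:1005.3034.

\bibitem{BT} N.P. Breuckmann, B.M. Terhal, Space-time circuit-to-Hamiltonian construction and its applications, arXiv:1311.6101.

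\bibitem{BD} R. Bubley, M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, Proc. 38th FOCS, 223 (1997).

\bibitem{CLN} L. Caha, Z. Landau, D. Nagaj, The Feynman-Kitaev computer's clock: bias, gaps, idling and pulse tuning, arXiv:1712.07395.

\bibitem{DKLOR} W. De Roeck, V. Khemani, Y. Li, N. O'Dea, T. Rakovszky, LDPC stabilizer codes as gapped quantum phases: stability under graph-local perturbations, arXiv:2411.02384.

\bibitem{GS} A. Ganti, R. Somma, On the gap of Hamiltonians for the adiabatic simulation of quantum circuits, arXiv:1307.4993.

\bibitem{Ha07} M.B. Hastings, Quasi-adiabatic continuation in gapped spin and fermion systems: Goldstone's theorem and flux periodicity, arXiv:cond-mat/0612538.

\bibitem{Ha09} M.B. Hastings, Quantum adiabatic computation with a constant gap is not useful in one dimension, Phys. Rev. Lett. 103, 050502 (2009).

\bibitem{HW} M.B. Hastings, X.-G. Wen, Quasiadiabatic continuation of quantum states, Phys. Rev. B 72, 045141 (2005).

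\bibitem{Ka} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Japan 5, 435 (1950).

\bibitem{Ki} A.Yu. Kitaev, Fault-tolerant quantum computation by anyons, Ann. Phys. 303, 2 (2003).

\bibitem{KSV} A.Yu. Kitaev, A.H. Shen, M.N. Vyalyi, {\it Classical and Quantum Computation}, AMS (2002).

\bibitem{KAAV} T. Kuwahara, I. Arad, L. Amico, V. Vedral, Local reversibility and entanglement structure of many-body ground states, Quantum Sci. Technol. 2, 015005 (2017).

\bibitem{LPS} C.R. Laumann, S.A. Parameswaran, S.L. Sondhi, There are no Goldstone bosons on the Bethe lattice, arXiv:0906.5098.

\bibitem{LGAB} A. Lavasani, M.J. Gullans, V.V. Albert, M. Barkeshli, On stability of $k$-local quantum phases of matter, arXiv:2405.19412.

\bibitem{Leng} J. Leng et al., (Sub)exponential quantum speedup for optimization, arXiv:2504.14841.

\bibitem{LR} E.H. Lieb, D.W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28, 251 (1972).

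\bibitem{Mi} A. Mizel, On fixed-gap adiabatic quantum computation, arXiv:1002.0846.

\bibitem{MLM} A. Mizel, D.A. Lidar, M. Mitchell, Simple proof of equivalence between adiabatic quantum computation and the circuit model, Phys. Rev. Lett. 99, 070502 (2007).

\bibitem{Os} T.J. Osborne, Simulating adiabatic evolution of gapped spin systems, Phys. Rev. A 75, 032321 (2007).

\bibitem{Po} D. Poulin, Lieb-Robinson bound and locality for general Markovian quantum dynamics, Phys. Rev. Lett. 104, 190401 (2010).

\bibitem{YL} C. Yin, A. Lucas, Low-density parity-check codes as stable phases of quantum matter, arXiv:2411.01002.

\bibitem{ZR} P. Zanardi, M. Rasetti, Holonomic quantum computation, Phys. Lett. A 264, 94 (1999).

\bibitem{Zh} Y. Zheng, Vanilla adiabatic quantum optimization can have subexponential advantage, arXiv:2611.24035.

\end{thebibliography}
\end{document}
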